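\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb, enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakO}{\mathfrak{O}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmM}{\mathrm{M}}
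\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dc}{\check{D}}

\begin{document}

\title{Formal modular forms along Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an automatic convergence theorem for Shimura varieties without cusps. Consider a compact arithmetic quotient of an irreducible bounded symmetric domain, classical or exceptional, whose group splits over a CM quadratic extension of its field of definition. It contains a finite union of Shimura curves along which every formal modular form is a modular form. In particular, this union is G3, and its complement has the least possible cohomological dimension. On quaternionic Shimura varieties of any dimension, formal modular forms converge already along one suitable Hecke translate of a compact Shimura curve.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
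\label{sec:introduction}

A modular form on a bounded symmetric domain~$D$ can be expanded into a power series along any totally geodesic disc. If the disc covers a Shimura curve, the expansion belongs to the theory of Fuchsian groups, and one can write down such series without having a modular form at hand. Let $Z$ be a finite union of compact Shimura curves in $X = \Gamma \backslash D$. A formal modular form of weight~$k$ along~$Z$ consists of one formal series
\begin{gather*}
  \sum_{a} \phi_a(\tau)\, w^a
\end{gather*}
in the normal coordinates~$w$ for each of the curves, subject to two conditions:
\begin{enumerate}[(i)]
\item The $\phi_a$ are holomorphic on the disc, and the series transforms in weight~$k$ under the Fuchsian group of the curve.
\item Wherever two branches of~$Z$ meet, their series have the same Taylor expansion.
\end{enumerate}

Symmetric formal Fourier Jacobi series are defined in the same way, with boundary components in place of the curves~\cite{BR24}, and they are known to converge. After first cases in~\cite{Ao00, IPY13}, this was shown for Siegel modular forms in~\cite{Br15, Ra15, BR15, Fa25}, for tube domains over~$\QQ$ by Pollack~\cite{Po26}, and for Hermitian Hilbert modular forms by Raum~\cite{Ra26}. All these theorems concern groups of rational rank at least~$2$. They leave open whether automatic convergence has a counterpart on compact Shimura varieties, where there is no boundary at which to expand. We show that it does.

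\begin{theorem}
\label{thm:informal}
Let $X$ be a compact arithmetic quotient of an irreducible bounded symmetric domain, whose group splits over a CM quadratic extension of its field of definition. Then $X$ contains a finite union of Shimura curves along which every formal modular form, of any weight, is the expansion of a modular form.
\end{theorem}
\noindent Theorem~\ref{thm:main} is the precise version.

This is a Lefschetz theorem for special subvarieties. Formal functions are known to be algebraic along subvarieties with ample normal bundle~\cite{Ha68}, and along many subvarieties of homogeneous spaces~\cite{HM68, Fa81}. Shimura curves are of the opposite kind. Their conormal bundles are nef, so that along a single embedded Shimura curve the formal modular forms of any weight $k \ge 2$ form a space of infinite dimension. Convergence can only come from Condition~(ii). On orthogonal Shimura varieties and ball quotients one can use ample sums of special divisors and Grothendieck's Lefschetz theorem. The other irreducible domains have no totally geodesic divisors, and for them we know of no earlier result of this type. The closest ones are the virtual Lefschetz theorems of Oda, Clozel, and Venkataramana~\cite{Od81, CV98, Ve01}. They say that certain cohomology classes are determined by their restrictions to the Hecke translates of a subvariety. Our concern is the existence of a global object with prescribed restrictions.

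\subsection{Formal modular forms}

Let $Z \subseteq X$ be a projective subvariety, possibly reducible, with ideal sheaf~$I_Z$. For a vector bundle~$\cE$ on~$X$, set
\begin{gather}
\label{eq:def-fm}
  \rmM(\cE) = \rmH^0(X, \cE)
\quad\text{and}\quad
  \FM(Z, \cE) = \varprojlim_m \rmH^0 \big( X, \cE / I_Z^m \cE \big)
\text{.}
\end{gather}
If $\cE$ is an automorphic bundle, these are the spaces of (vector valued) modular forms and of formal modular forms along~$Z$. We say that $Z$ has the \emph{Lefschetz property} in~$X$ if $\rmM(\cE) \rightarrow \FM(Z, \cE)$ is bijective for every~$\cE$.

Let $G$ be an anisotropic, absolutely simple, adjoint group over a totally real field~$F$. Assume that it is compact at all real places but one, where its symmetric space~$D$ is Hermitian. Suppose that $G$ splits over a totally imaginary quadratic extension~$E$ of~$F$. The compact dual~$\Dc$ of~$D$ is then defined over~$E$. Every line in~$\Dc$ that is defined over~$E$ and meets~$D$ yields a Shimura curve. We call its intersection with~$D$ a \emph{rational line}.

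\begin{theorem}
\label{thm:main}
Let $\Gamma \subset G(F)$ be a torsion free arithmetic group that lies in the identity component of $G(F \otimes \RR)$. There is a connected finite union of rational lines whose image in $\Gamma \backslash D$ has the Lefschetz property. It can be chosen to contain any finite set of rational lines.
\end{theorem}

Every irreducible domain has quotients of this kind. The splitting hypothesis holds for the groups of Hermitian forms over~$E$ of any signature~$(p,q)$. By the Hasse principle~\cite[Chapter~6]{PR94}, it holds for all groups of type $B$, $C$, and~$E_7$. In view of Margulis's arithmeticity theorem, Theorem~\ref{thm:main} thus applies to every compact manifold covered by a Siegel upper half space of degree at least~$2$, or by the exceptional domain of dimension~$27$.

The proof consists of a dimension estimate and a regularity theorem, a scheme that was used at the boundary in~\cite{Ra15, Br15, BR15}. We argue by induction on $n = \dim D$. There are two smaller Shimura varieties in~$X$ whose Hecke translates cross each other transversally in many $E$-rational points. By induction, the leading terms of a formal modular form along these translates are modular forms. The crossings force them to have many zeros, and the Schwarz lemma, applied as in~\cite{Si55}, shows that formal modular forms of weight~$k$ form a space of dimension~$O(k^n)$. They are hence defined on a finite cover of~$X$. As the number of curves grows, this cover stabilizes. Its branch locus is then invariant under Hecke translation, and must be empty.

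\subsection{Hecke translates}

The same argument applies to subvarieties that need not be special. Call a pair of immersed subvarieties \emph{transversal} if any two of their tangent spaces can be moved by automorphisms of~$D$ so as to span a tangent space of~$D$ (see Definition~\ref{def:transversal}).

\begin{theorem}
\label{thm:transversal}
Let $X$ be a compact quotient of any bounded symmetric domain by a torsion free arithmetic group. Given a transversal pair $Y_1, Y_2$ in~$X$, some connected finite union of Hecke translates of~$Y_1$ and~$Y_2$ has the Lefschetz property.
\end{theorem}
\noindent For instance, $Y_1 = Y_2$ can be any smooth proper subvariety of a ball quotient with $2 \dim Y_1 \ge n$. It can also be the diagonal in $X \times X$, whose translates are the Hecke correspondences.

Curves in a variety of dimension at least~$3$ are not expected to meet. On quaternionic Shimura varieties, there are nevertheless enough crossings on a single curve. Let $F / F_0$ be an extension of totally real fields of degree $n \ge 2$. Let $B_0$ be a quaternion division algebra over~$F_0$ that is split at exactly one real place, and set $B = B_0 \otimes_{F_0} F$. Let $\Gamma$ be the principal congruence subgroup of level $m \ge 3$ in the norm one group of a maximal order of~$B$. The diagonal of~$\HS^n$ yields a compact Shimura curve~$Y$ in $X = \Gamma \backslash \HS^n$. If $B$ is split, $X$ is a Hilbert modular variety.

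\begin{theorem}
\label{thm:quaternionic}
There is an irreducible Hecke translate of~$Y$ along which every formal modular form is algebraic, and hence has convergent Taylor expansions. Further, in a finite \'etale cover of~$X$, some connected finite union of Hecke translates of~$Y$ has the Lefschetz property.
\end{theorem}
\noindent For $n = 2$, self-intersections of Shimura curves were studied in~\cite{B+13, MT15}.

\subsection{Geometric consequences}

Recall that $Z$ is G3 in~$X$ if every formal rational function along~$Z$ is a rational function on~$X$. As Fan points out~\cite{Fa25}, few examples are known outside of homogeneous spaces.

\begin{corollary}
\label{cor:geometry}
Let $n \ge 2$, and let $Z \subset X$ be as in Theorem~\ref{thm:main} or~\ref{thm:transversal}. Then $\rmH^i(X \setminus Z, \cF) = 0$ for all coherent sheaves~$\cF$ and all $i \ge n - 1$. Moreover, $Z$ is G3 in~$X$, and its preimage under every proper surjective morphism from an irreducible variety to~$X$ is connected.
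\end{corollary}
\noindent In these respects, the union of Shimura curves in Theorem~\ref{thm:main} behaves like a complete intersection of ample divisors.

\subsection{Final remarks}

Some hypothesis on~$G$ is needed, since there are compact ball quotients without any Shimura curve. We do not claim that ours is the weakest possible. It excludes unitary groups over noncommutative division algebras and some forms of type~$D$ and~$E_6$. We do not know whether the translates of an arbitrary Shimura curve suffice, nor whether the cover in Theorem~\ref{thm:quaternionic} is necessary. Our proof gives no bound on the number of curves.
\vspace*{1ex}

Notation is collected in Section~\ref{sec:notation}. Hecke translates and rational lines are the subjects of Sections~\ref{sec:translates} and~\ref{sec:lines}. In Section~\ref{sec:formal}, we prove Theorems~\ref{thm:main} and~\ref{thm:transversal}, using the regularity theorem of Section~\ref{sec:regularity}. Theorem~\ref{thm:quaternionic} is established in Section~\ref{sec:quaternionic}, and Corollary~\ref{cor:geometry} in Section~\ref{sec:complement}.

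\section{Notation}
\label{sec:notation}

Unless a field is specified, varieties are complex. Points are closed, and vector bundles are algebraic. We write $\CC(X)$ for the function field of~$X$. A subset of a metric space is $\delta$-dense if it meets every open ball of radius~$\delta$.

Throughout, $D$ is a bounded symmetric domain of dimension $n \ge 1$ with its Bergman metric, and $\GG$ is the identity component of its automorphism group. We fix a dense subgroup $\cG \subset \GG$ that contains and commensurates an arithmetic lattice. In Theorem~\ref{thm:transversal}, we take $\Gamma \subset \GG$ and let $\cG$ be its commensurator. A \emph{level} is a torsion free subgroup $\Gamma \subset \cG$ that is commensurable with the given lattice. The quotient $X_\Gamma = \Gamma \backslash D$ is a smooth quasi projective variety, and its canonical bundle~$\omega$ is ample~\cite{BB66}. We drop the subscript if the level is clear, and abbreviate $\rmM_k = \rmM(\omega^k)$ and $\FM_k(Z) = \FM(Z, \omega^k)$. Definition~\eqref{eq:def-fm} and the Lefschetz property make sense on every smooth variety.

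\section{Hecke translates}
\label{sec:translates}

An \emph{immersed subvariety} is an unramified morphism $\iota : Y \rightarrow X_\Gamma$ from a connected, smooth, projective variety of positive dimension. It lifts to a map $\tilde\iota : \tilde Y \rightarrow D$ on the universal cover, which is equivariant for a homomorphism $\pi_1(Y) \rightarrow \Gamma$. We call the image of such a lift a \emph{sheet}. At every level, the image of a sheet is a projective subvariety.

For $g \in \cG$, the preimage of $\Gamma \cap g^{-1} \Gamma g$ has finite index in~$\pi_1(Y)$. Let $Y_g \rightarrow Y$ be the corresponding cover. The map $g \tilde\iota$ descends to an immersed subvariety $Y_g \rightarrow X_\Gamma$, the \emph{Hecke translate} of~$Y$ by~$g$. Since $g$ is an automorphism of~$D$, the normal bundle~$N$, the bundle~$\omega$, and the induced metric on~$Y_g$ are the pullbacks of those on~$Y$.

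Let $\cC$ be a $\cG$-stable set of sheets. A \emph{chain} is a nonempty finite subset $S \subseteq \cC$ whose union is connected. We write $S_\Gamma \subseteq X_\Gamma$ for the image of this union. Lying in a common chain is an equivalence relation on~$\cC$, whose classes we call \emph{components}. Any two chains in a component are contained in a third. A statement holds for all \emph{large} chains in a component if it holds for all chains that contain a certain one.

\begin{lemma}
\label{la:chains}
Let $Z \subseteq X_\Gamma$ be a connected finite union of images of members of~$\cC$, and let $S$ be a chain with $S_\Gamma \subseteq Z$. Then $Z = S'_\Gamma$ for a chain $S' \supseteq S$.
\end{lemma}
\begin{proof}
If $S_\Gamma \ne Z$, one of the images that make up~$Z$ meets~$S_\Gamma$ without being contained in it. A $\Gamma$-translate of the corresponding sheet meets a member of~$S$. Add it to~$S$ and repeat.
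\end{proof}

A \emph{crossing} of two immersions into the same manifold is a pair of points, one in each source, that have the same image and whose tangent spaces span the tangent space there. Crossings persist, with slightly moved points, under small perturbations of the immersions.

\begin{definition}
\label{def:transversal}
Immersed subvarieties $Y_1, Y_2$ of dimension less than~$n$ form a transversal pair if every $(y_1, y_2) \in \tilde Y_1 \times \tilde Y_2$ is a crossing of $\tilde\iota_1$ and $h \tilde\iota_2$ for some $h \in \GG$.
\end{definition}

\begin{lemma}
\label{la:crossings}
Let $Y_1, Y_2$ be a transversal pair in a compact~$X_\Gamma$. Let $U \subseteq \GG$ be a dense open set that is stable under $\pi_1(Y_1)$ on the left and $\pi_1(Y_2)$ on the right. Given $\delta > 0$, there are finite sets $A_1, A_2 \subset \cG$ with the following property.

For every $g_1 \in \GG$, the points~$y_1$ that occur in a crossing $(y_1, y_2)$ of $g_1 \tilde\iota_1$ and $g_2 \tilde\iota_2$, for some $g_2 \in \Gamma A_2$ with $g_1^{-1} g_2 \in U$, are $\delta$-dense in~$\tilde Y_1$. Likewise, for every $g_2 \in \GG$, the points~$y_2$ that occur for some $g_1 \in \Gamma A_1$ with $g_1^{-1} g_2 \in U$ are $\delta$-dense in~$\tilde Y_2$.
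\end{lemma}
\begin{proof}
By symmetry, it suffices to construct~$A_2$. Fix $(g_1, y) \in \GG \times \tilde Y_1$, and choose $h$ such that $\tilde\iota_1$ and $h \tilde\iota_2$ cross at~$y$. If $g_2 \in \cG \cap g_1 U$ is close enough to~$g_1 h$, then $g_1 \tilde\iota_1$ and $g_2 \tilde\iota_2$ cross at distance less than~$\delta$ from~$y$. The same~$g_2$ serves for all pairs in a neighborhood of~$(g_1, y)$. The set of pairs served by some element of~$\Gamma g_2$ is therefore open, and it is stable under $\Gamma \times \pi_1(Y_1)$. The quotient of $\GG \times \tilde Y_1$ by this group is compact, so that finitely many~$g_2$ suffice.
\end{proof}

The lemma applies in particular to $g_1 \in A_1$ and $g_2 \in A_2$. No further translates are needed in order to supply crossings on those that we have added.

\section{Rational lines}
\label{sec:lines}

Fix a totally real field~$F$, a real place~$v$, and a totally imaginary quadratic extension~$E$, embedded into~$\CC$ above~$v$. For the induction we need a wider class of groups than in the introduction. Call a connected, reductive, anisotropic $F$-group~$G$ \emph{admissible} if it splits over~$E$, is compact at all real places other than~$v$, and has compact center and Hermitian symmetric space~$D$ at~$v$. We let $\cG$ be the image in~$\GG$ of $G^{\mathrm{ad}}(F) \cap G^{\mathrm{ad}}(F_v)^0$. It is dense by real approximation~\cite{PR94}, and all~$X_\Gamma$ are compact. For the geometry of~$D$ and~$\Dc$ we refer to~\cite{Mo89}.

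The compact dual~$\Dc$ is a flag variety of the split group~$G_E$. It is defined over~$E$, as is its minimal projective embedding, and $D(E) = D \cap \Dc(E)$ is dense in~$D$. Fix $o \in D(E)$, with stabilizer $P \subset G_E$. The Galois conjugate~$\overline P$ is opposite to~$P$. Hence $L = P \cap \overline P$ is an $F$-group that splits over~$E$ and is compact at~$v$. Intersecting a Borel subgroup of~$L_E$ with its conjugate, we obtain a maximal $F$-torus~$T$ of~$G$. It fixes~$o$, splits over~$E$, and is compact at~$v$. The conjugation of~$E/F$ therefore acts on its characters by~$-1$.

A \emph{rational line} is a nonempty intersection $\ell \cap D$, where $\ell \subseteq \Dc$ is a line that is defined over~$E$. It is a totally geodesic disc, on which its stabilizer in~$G(F_v)$ acts transitively. This stabilizer comes from the anisotropic $F$-group $\mathrm{Stab}(\ell) \cap \overline{\mathrm{Stab}(\ell)}$, whose arithmetic subgroups are cocompact. Hence rational lines are sheets. They contain points of~$D(E)$, which are special by the above, and so their images are Shimura curves.

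\begin{lemma}
\label{la:lines-connected}
Every point of~$D(E)$ lies on a rational line. The set of rational lines is $\cG$-stable and has only one component.
\end{lemma}
\begin{proof}
Stability is clear. The orbit of~$o$ under the unipotent radical of~$\overline P$ is a vector space over~$E$, whose complex points contain~$D$ as a convex open set. Highest weight vectors for~$L$ are directions of lines, and translations preserve lines. Since $L$ splits over~$E$, there is an $E$-basis that consists of such directions. Any two points of~$D(E)$ are joined in~$D$ by a polygonal path with vertices in~$D(E)$, each edge of which changes only one coordinate. These edges lie on rational lines.
\end{proof}

\begin{proposition}
\label{prop:pairs}
Suppose that $n \ge 2$. There are admissible subgroups $H_1, H_2 \subset G$ with domains $D_i = D \cap \Dc_i$, $0 < \dim D_i < n$, such that:
\begin{enumerate}[(i)]
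\item The inclusions $\Dc_i \subset \Dc$ are defined over~$E$ and map lines to lines.
\item For all~$h$ in a dense Zariski open subset of~$G(\CC)$, the intersection $\Dc_1 \cap h \Dc_2$ is a point or a smooth quadric in a linear space~$\PP^5$.
\item Arithmetic quotients of~$D_1$ and~$D_2$ form a transversal pair.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work over~$\CC$, and list subvarieties $\Dc_1, \Dc_2$ that satisfy~(ii). Each of them is an orbit of a reductive subgroup of maximal rank, and its lines are lines of~$\Dc$.
\begin{enumerate}[(1)]
\item If $\Dc$ is a product, take a fiber of each of the two projections.
\item If $\Dc$ is the Grassmannian of $q$-planes in~$\CC^r$, we may assume by duality that $r \ge q + 2$. Take the $q$-planes in a hyperplane~$V_1$, and those in a subspace~$V_2$ of dimension $q + 1$. In general position, the only common member is $V_1 \cap V_2$.
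\item If $\Dc$ consists of the Lagrangians in~$\CC^{2r}$, $r \ge 2$, take those that contain a given vector~$w$, and those that are sums of lines in $r$ given orthogonal symplectic planes. For general~$w$, the only common member is the span of the $r$ components of~$w$.
\item If $\Dc$ is one family of maximal isotropic subspaces of a quadratic space~$\CC^{2r}$, $r \ge 5$, take those that contain a given isotropic vector~$w$, and those that meet a given member~$V$ of the other family in a hyperplane. For $w \notin V$, the only common member is $(V \cap w^\perp) + \CC w$.
\item If $\Dc$ is a quadric of dimension at least~$5$, take a smooth linear section of codimension~$2$, and a plane in~$\Dc$.
\item If $\Dc$ is the Cayley plane, take two octonionic lines. These are quadrics of dimension~$8$, homogeneous under Levi subgroups of type~$D_5$, and two general ones meet in one point~\cite{IM05}.
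\end{enumerate}

The remaining case is the Freudenthal variety, of type~$E_7$, for which we use the description in~\cite{LM01}. Let $V = \CC^6$. The big cell of~$\Dc$ is $J = \bigwedge^2 V^\vee \oplus V \oplus V$, with cubic form $\mathrm{Pf}(\alpha) + \alpha(a, b)$. The locus $R \subset J$ where the gradient of this form vanishes is the cone over the Cayley plane. The union~$C_x$ of the lines through $x \in J$ is the closure of $x + R$. It has dimension~$17$, and spans a linear space on which the coordinates of~$J$ are affine coordinates. Let $\Dc_1$ be the closure of $\bigwedge^2 V^\vee$. It is a spinor variety of dimension~$15$, homogeneous under a Levi subgroup of type~$D_6$. Let $\Dc_2$ be the section of a cone~$C_x$ by a hyperplane that misses its vertex. It is homogeneous under a Levi subgroup of type~$E_6$, and all such sections are translates of each other.

For general $x = -(\alpha_0, a, b)$, the part of $\Dc_1 \cap C_x$ in~$J$ is given by $(\alpha, a, b) \in R$. This means that $\alpha$ lies in the $6$-dimensional space $\bigwedge^2 (V / \langle a, b \rangle)^\vee$ and has a prescribed nonzero Pfaffian there. The closure of this set is a smooth quadric of dimension~$5$. By Kleiman's theorem~\cite{Kl74}, the part outside of~$J$ has dimension at most $14 + 17 - 27 = 4$, and so it contains no component. Cutting by a general hyperplane gives~(ii).

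Now we descend to~$F$. Pairs consisting of a maximal torus of~$G_\CC$ and one of its fixed points in~$\Dc$ are all conjugate. After translation, we thus have $\Dc_i = H_i(\CC)\, o$ for connected reductive groups $H_i \supseteq T$. The roots of~$H_i$ are stable under~$-1$, so that $H_i$ is defined over~$F$. It splits over~$E$ and is stable under the Cartan involution at~$o$. Hence it is admissible, and~(i) holds.

By Kleiman's theorem again, $\Dc_1$ crosses a general translate of~$\Dc_2$. Since both are homogeneous, $\Dc_1$ and $h \Dc_2$ cross at~$o$ for some $h \in P(\CC)$. The group~$P$ acts on the tangent space at~$o$ through~$L$, and $L(F_v)$ is Zariski dense in~$L(\CC)$. We can therefore take $h \in L(F_v)$. As $D_1$ and~$D_2$ are homogeneous, this proves~(iii).
\end{proof}

\section{Formal modular forms}
\label{sec:formal}

A formal modular form along~$Z$ has a Taylor expansion at every point of~$Z$. If $Z$ is connected, it is determined by any one of them. Indeed, the local rings of the formal completion are domains that embed into the completed local rings of~$X$, so that the support of a section is open and closed. It follows that restriction to a smaller~$Z$ and pullback to a smaller level are injective, and that $\bigoplus_{k \ge 0} \FM_k(Z)$ is a domain. We write $K(Z)$ for its field of fractions of degree~$0$. It contains~$\CC(X)$, because $\omega$ is ample.

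\begin{definition}
We call $Z$ \emph{tight} if $\dim \FM_k(Z) = O(k^n)$ for $k \ge 1$.
\end{definition}

The next lemma is standard; compare~\cite{Ha68}.

\begin{lemma}
\label{la:algebraic}
If $Z$ is connected and tight, then $K(Z)$ is finite over~$\CC(X)$.
\end{lemma}
\begin{proof}
Choose $a \ge 1$ and algebraically independent $h_0, \ldots, h_n \in \rmM_a$. Suppose that $r$ elements of~$K(Z)$ are linearly independent over $\CC(h_1 / h_0, \ldots, h_n / h_0)$. Write them with a common denominator of weight~$b$. Multiplying their numerators by monomials in the~$h_i$, we get $\dim \FM_{b + ak}(Z) \ge r \binom{k + n}{n}$. Letting $k \rightarrow \infty$ bounds~$r$ independently of~$b$.
\end{proof}

We next define leading terms. Let $\iota_j : W_j \rightarrow X$ be finitely many immersed subvarieties of dimension less than~$n$, with normal bundles~$N_j$. Let $Z_j \subseteq W_j$ be closed subsets that have the Lefschetz property in~$W_j$; the case $Z_j = W_j$ is allowed. Set $Z = \bigcup_j \iota_j(Z_j)$. Each $y \in Z_j$ determines a smooth branch through~$\iota_j(y)$, with ideal~$J_y$ in the completed local ring of~$X$. Let
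\begin{gather*}
  \FM_k(Z)[\nu] \subseteq \FM_k(Z)
\end{gather*}
consist of those~$s$ whose Taylor expansion at~$\iota_j(y)$ lies in~$J_y^\nu$ for all~$j$ and all $y \in Z_j$. The intersection of these spaces is zero.

\begin{lemma}
\label{la:leading-terms}
Taking the terms of degree~$\nu$ in the normal coordinates defines an injection
\begin{gather*}
  \FM_k(Z)[\nu] \,\big/\, \FM_k(Z)[\nu + 1]
\hookrightarrow
  \bigoplus_j \rmH^0 \big( W_j,\, \omega^k \otimes \Sym^\nu N_j^\vee \big)
\text{,}\quad
  s \longmapsto (\sigma_j)_j
\text{.}
\end{gather*}
If $y \in Z_j$ and $s$ vanishes to order~$\mu$ at~$\iota_j(y)$, then $\sigma_j$ vanishes to order at least $\mu - \nu$ at~$y$. If this injection is zero whenever $\nu \ge k \ge 1$, then $Z$ is tight.
\end{lemma}
\begin{proof}
Locally on~$W_j$, the map~$\iota_j$ is a closed immersion into an affine variety $\mathrm{Spec}\, A$ that is \'etale over~$X$~\cite[18.4.7]{EGA}, and on which $\omega$ is trivial. Let $J \subset A$ be the ideal of~$W_j$, and let $\hat A$ be the completion along~$Z_j$. Every maximal ideal of~$\hat A$ comes from a point of~$Z_j$. Hence $s \in \FM_k(Z)[\nu]$ yields an element of~$J^\nu \hat A$. The quotient $J^\nu \hat A / J^{\nu + 1} \hat A$ is the completion of $\Sym^\nu (J / J^2)$. The classes of~$s$ glue to a formal section of $\omega^k \otimes \Sym^\nu N_j^\vee$ along~$Z_j$, which is a global section~$\sigma_j$ by the Lefschetz property. The kernel and the order of vanishing can be read off from Taylor expansions.

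Under the last hypothesis, $\FM_k(Z)[k] = 0$. Each of the $k$ remaining quotients has dimension~$O(k^{n-1})$, since $\sigma_j$ is a section of $\omega^k \otimes \cO(\nu)$ on the projective bundle of lines in~$N_j$, which has dimension $n - 1$.
\end{proof}

\begin{lemma}
\label{la:schwarz}
Let $Y$ be an immersed subvariety of dimension less than~$n$. There is $\delta > 0$ such that the following holds for every connected finite \'etale cover~$W$ of~$Y$ and all $\nu \ge k \ge 1$. If a section~$\sigma$ of $\omega^k \otimes \Sym^\nu N^\vee$ on~$W$ vanishes to order at least~$\nu$ on a $\delta$-dense set, then $\sigma = 0$.
\end{lemma}
\begin{proof}
Since $Y$ is compact, there are $c > 1$ and $r > 0$ with this property: Every point of~$Y$ is the center of a chart by the unit ball, with holomorphic frames of~$\omega$ and~$N$ in which the Hermitian norms differ from the standard ones by a factor of at most~$c$, and such that paths of length $t < r$ from the center stay in $\{ |u| \le ct \}$. These charts lift to~$W$. Take $\delta < \min(r, c^{-5})$.

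View $\sigma$ as a polynomial on the fibers of~$N$. If it is not zero, scale it so that its maximal norm on unit vectors is~$1$. Let the maximum be attained at a vector~$\xi$ above~$y_0$. Take the chart centered at a zero of order at least~$\nu$ within distance~$\delta$ of~$y_0$. Then $y_0$ has a coordinate~$u_0$ with $|u_0| \le c \delta$. Extend $\xi$ to a section that is constant in the frame of~$N$. In the frame of~$\omega^k$, $\sigma(\xi)$ is a holomorphic function~$f$ with $|f| \le c^{2\nu + k}$ and $|f(u_0)| \ge c^{-k}$. The Schwarz lemma gives
\begin{gather*}
  1 \le (c \delta)^\nu\, c^{2\nu + 2k} \le (c^5 \delta)^\nu < 1
\text{,}
\end{gather*}
which is absurd.
\end{proof}

\begin{proposition}
\label{prop:tight}
In the situation of Lemma~\ref{la:leading-terms}, suppose that the~$W_j$ are Hecke translates of $Y_1$ or~$Y_2$, and let $\delta$ satisfy Lemma~\ref{la:schwarz} for both. Assume that for every~$j$, the points~$y$ that occur in a crossing $(y, y') \in Z_j \times Z_{j'}$, for some~$j'$, are $\delta$-dense in~$W_j$. Then $Z$ and its connected components are tight.
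\end{proposition}
\begin{proof}
Let $s \in \FM_k(Z)[\nu]$ with $\nu \ge k \ge 1$. At a crossing $(y, y')$, the ideals $J_y$ and~$J_{y'}$ are generated by disjoint subsets of a system of coordinates. Every element of $J_y^\nu \cap J_{y'}^\nu$ thus has order at least~$2\nu$. By Lemma~\ref{la:leading-terms}, $\sigma_j$ vanishes to order at least~$\nu$ at~$y$, and Lemma~\ref{la:schwarz} shows that $\sigma_j = 0$. Hence $Z$ is tight. So are its components, since $\FM_k(Z)$ is the direct sum of the corresponding spaces.
\end{proof}

The following contains Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:admissible}
Let $G$ be admissible, and let $\Gamma$ be any level. For all large chains~$S$ of rational lines, $S_\Gamma$ has the Lefschetz property in~$X_\Gamma$.
\end{theorem}
\begin{proof}
We use induction on~$n$. If $n = 1$, then $S_\Gamma = X_\Gamma$. Otherwise, take $H_1, H_2$ as in Proposition~\ref{prop:pairs}. The quotients $Y_i$ of~$D_i$ by sufficiently small neat arithmetic subgroups of~$H_i(F)$ form a transversal pair in~$X_\Gamma$. Fix $\delta$ as in Proposition~\ref{prop:tight}. We may assume that the open set in Proposition~\ref{prop:pairs}~(ii) is stable under~$H_1$ on the left and~$H_2$ on the right. Its real points define a dense open set $U \subseteq \GG$. Apply Lemma~\ref{la:crossings}, and let the~$W_j$ be the translates of~$Y_1$ by~$A_1$ and of~$Y_2$ by~$A_2$.

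The crossings that this lemma provides lie on varieties $g_1 \Dc_1 \cap g_2 \Dc_2$ with $g_1, g_2 \in \cG$. Each of these is defined over~$E$, and is a point or a smooth quadric in~$\PP^5$. Since $E$ is totally imaginary, a quadratic form in six variables over~$E$ is isotropic by the Hasse-Minkowski theorem. In both cases, therefore, the $E$-points are dense in the complex topology. After moving the crossings slightly, we can assume that they come from $D_1(E) \times D_2(E)$. As the~$W_j$ are compact, finitely many of them already yield a $\delta$-dense subset of every~$W_j$.

By Lemma~\ref{la:lines-connected} and the induction hypothesis, there is a finite union $Z_j \subseteq W_j$ of images of rational lines that has the Lefschetz property in~$W_j$ and contains all points of~$W_j$ that occur in the chosen crossings. The set $Z = \bigcup_j \iota_j(Z_j)$ is a finite union of images of rational lines of~$D$. By Proposition~\ref{prop:tight} and Lemma~\ref{la:chains}, its components are tight images of chains. The rational lines form a single component, and Theorem~\ref{thm:regularity} finishes the proof.
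\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
Let $S_i = \tilde\iota_i(\tilde Y_i)$, and let $\cC$ be the set of $\cG$-translates of~$S_1$ and~$S_2$. By Lemma~\ref{la:crossings} and Proposition~\ref{prop:tight} with $Z_j = W_j$, some chain has tight image. In order to apply Theorem~\ref{thm:regularity}, we check that $\cC$ has only one component. There is $h \in \cG$ such that $\tilde\iota_1$ and $h \tilde\iota_2$ cross. If $g \in \cG$ is close to the identity, then $g h S_2$ meets both $S_1$ and~$g S_1$, so that $g$ stabilizes the component of~$S_1$. These elements generate~$\cG$, because $\cG$ is dense in the connected group~$\GG$. The component of~$S_1$ is hence $\cG$-stable, and it contains~$h S_2$.
\end{proof}

\section{Regularity for algebraic formal modular forms}
\label{sec:regularity}

By Lemma~\ref{la:algebraic}, formal modular forms along a tight subvariety are meromorphic on a finite cover of~$X$; such covers were considered by Gieseker~\cite{Gi77}. We now exclude branching and poles. From Section~\ref{sec:formal}, we use only Lemma~\ref{la:algebraic} and what precedes it. Compactness of~$X$ is not assumed.

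\begin{theorem}
\label{thm:regularity}
Let $\cS$ be a component of a $\cG$-stable set~$\cC$ of sheets. Assume the following:
\begin{enumerate}[(i)]
\item The stabilizer $\Delta \subseteq \cG$ of~$\cS$ is dense in~$\GG$.
\item Some chain in~$\cS$ has tight image at some level.
\end{enumerate}
Then there is a level~$\Gamma_0$ such that for every level $\Gamma \subseteq \Gamma_0$, the image~$S_\Gamma$ has the Lefschetz property for all large chains $S \subseteq \cS$. If $\cS = \cC$, this holds for every level~$\Gamma$.
\end{theorem}
\begin{proof}
We use Lemmas~\ref{la:change-of-level} and~\ref{la:divisors} below. All chains are taken in~$\cS$. By Lemmas~\ref{la:chains} and~\ref{la:change-of-level}, Assumption~(ii) passes to smaller levels. It passes to larger levels and to larger chains, because pullback and restriction are injective. At every level~$\Gamma$, the fields~$K(S_\Gamma)$ for large~$S$ are thus finite over~$\CC(X_\Gamma)$. They decrease as $S$ grows, and so they stabilize. Write $K_\Gamma$ for the stable field and $d(\Gamma)$ for its degree over~$\CC(X_\Gamma)$. The same two lemmas give
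\begin{gather}
\label{eq:compositum}
  K_{\Gamma'} = K_\Gamma \cdot \CC(X_{\Gamma'})
\quad\text{for $\Gamma' \subseteq \Gamma$.}
\end{gather}
In particular, $d(\Gamma') \le d(\Gamma)$.

Consider the normalization of~$X_\Gamma$ in~$K_\Gamma$, and let $R_\Gamma \subsetneq D$ be the preimage of the closed set over which it is not \'etale. Choose $\Gamma_1$ with $d(\Gamma_1)$ minimal. For $\Gamma \subseteq \Gamma_1$, the compositum $K_{\Gamma_1} \cdot \CC(X_\Gamma)$ is then a tensor product over~$\CC(X_{\Gamma_1})$. Normalization commutes with \'etale base change, so that $R_\Gamma = R_{\Gamma_1}$. Any $g \in \Delta$ permutes the chains in~$\cS$. Therefore $d(g \Gamma_1 g^{-1})$ is minimal, too, and
\begin{gather*}
  g R_{\Gamma_1} = R_{g \Gamma_1 g^{-1}} = R_{\Gamma_1 \cap\, g \Gamma_1 g^{-1}} = R_{\Gamma_1}
\text{.}
\end{gather*}
Since $\Delta$ is dense and $\GG$ is transitive on~$D$, we find that $R_{\Gamma_1}$ is empty. Consequently, $K_{\Gamma_1}$ belongs to an \'etale cover of~$X_{\Gamma_1}$. This cover is dominated by~$X_{\Gamma_0}$ for a normal subgroup $\Gamma_0 \subseteq \Gamma_1$ of finite index. By~\eqref{eq:compositum}, we have $d(\Gamma) = 1$ for all $\Gamma \subseteq \Gamma_0$.

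Fix such a level, and let $Z = S_\Gamma$ for a large chain~$S$. Then $K(Z) = \CC(X)$, and $Z$ meets every prime divisor of~$X$ by Lemma~\ref{la:divisors}. Any $s \in \FM_k(Z)$ with $\rmM_k \ne 0$ satisfies $f s = h$ for modular forms $f \ne 0$ and~$h$. At each point of~$Z$, $f$ divides~$h$ in the completed local ring, and hence in the local ring. The polar divisor of $h / f$ thus misses~$Z$. It is empty, and $s \in \rmM_k$. An arbitrary vector bundle~$\cE$ is a subbundle of $(\omega^k)^{\oplus r}$ for suitable large $k$ and~$r$. An element of $\FM(Z, \cE)$ extends to a section of the latter. Its image in the quotient bundle has vanishing Taylor expansions along~$Z$, and so it is a section of~$\cE$. This proves the first assertion.

Finally, let $\cS = \cC$, and let $\Gamma$ be arbitrary. Choose a level $\Gamma' \subseteq \Gamma \cap \Gamma_0$ that is normal in~$\Gamma$. A large chain~$S$ contains some sheet together with its translates by a finite set of generators of~$\Gamma$. The preimage of~$S_\Gamma$ in~$D$ is then connected, and so is its preimage in~$X_{\Gamma'}$. By Lemma~\ref{la:chains} and the first assertion, the latter has the Lefschetz property. Taking invariants under $\Gamma / \Gamma'$, we obtain it for~$S_\Gamma$.
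\end{proof}

\begin{lemma}
\label{la:change-of-level}
Let $p : X_{\Gamma'} \rightarrow X_\Gamma$ be the cover attached to levels $\Gamma' \subseteq \Gamma$. Let $Z \subseteq X_\Gamma$ be connected, and let $Z'$ be a connected component of~$p^{-1}(Z)$. Then $K(Z') = K(Z) \cdot \CC(X_{\Gamma'})$. If $Z$ is tight, so is~$Z'$.
\end{lemma}
\begin{proof}
The space $\FM_k(Z')$ is a direct summand of $\FM(Z, p_* \cO \otimes \omega^k)$. Since $\omega$ is ample, there is, for large~$a$, an injection $(\phi_i)_i : (\omega^{-a})^{\oplus \deg p} \rightarrow p_* \cO$. Its cokernel is killed by some nonzero $h \in \rmM_{a + b}$ with $b \ge 0$. Multiplication by~$h$ hence factors through maps $\psi_i : p_* \cO \rightarrow \omega^b$. For $s \in \FM_k(Z')$, we obtain
\begin{gather*}
  h s = \sum_i \phi_i \cdot p^* \psi_i(s)
\text{,}
\end{gather*}
where the~$\phi_i$ are modular forms on~$X_{\Gamma'}$, and $\psi_i(s) \in \FM_{k + b}(Z)$. This gives the first claim. It also shows that $s$ is determined by the~$\psi_i(s)$, which gives the second.
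\end{proof}

\begin{lemma}
\label{la:divisors}
Let $\cS$ be a component with dense stabilizer~$\Delta$, and let $\Gamma$ be a level. For all large chains $S \subseteq \cS$, the set~$S_\Gamma$ meets every prime divisor of~$X_\Gamma$.
\end{lemma}
\begin{proof}
The compact curves in the images of members of~$\cS$ span a subspace of the finite dimensional space $\rmH_2(X_\Gamma, \QQ)$. For large~$S$, it is spanned by curves in~$S_\Gamma$. A prime divisor~$Q$ that misses~$S_\Gamma$ thus has degree zero on all those curves. We exhibit one on which its degree is positive.

Let $x$ be a smooth point of the preimage $\tilde Q \subset D$. The tangent space of~$\tilde Q$ at~$x$ fails to contain that of some irreducible factor~$D'$ of~$D$. Some sheet in~$\cS$ has nonconstant projection to~$D'$, for otherwise the union of~$\cS$ would project to a point fixed by~$\Delta$. On the corresponding immersed subvariety, choose a compact curve with a smooth branch whose tangent vector has a nonzero component along~$D'$. The $\GG$-translates of this vector that are based at~$x$ span a space that contains the tangent space of~$D'$. Hence some $g \in \GG$ moves a lift of the branch so that it crosses~$\tilde Q$. By density, we can take $g \in \Delta$. The translated branch belongs to an irreducible compact curve in the image of a member of~$\cS$. This curve meets~$Q$ and is not contained in it.
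\end{proof}

\section{Shimura curves on quaternionic Shimura varieties}
\label{sec:quaternionic}

We adopt the notation of Theorem~\ref{thm:quaternionic}, and write $\frakO \subset B$ for the maximal order. Let $\cG$ be the image in $\GG = \mathrm{PSL}_2(\RR)^n$ of the elements of~$B^\times$ of totally positive norm. Denote the diagonal of~$\HS^n$ by~$S_0$. We have $Y = \Gamma_Y \backslash S_0$ with $\Gamma_Y = \Gamma \cap B_0$.

Fix a totally imaginary quadratic extension $E_0 \subset B_0$ of~$F_0$, and set $E = E_0 F \subset B$. The group~$E^\times$ fixes a point $z \in S_0$. Identify the tangent space at~$z$ with~$\CC^n$ in such a way that $S_0$ has direction $(1, \ldots, 1)$. There are embeddings $x \mapsto x_j$ of~$E$ into~$\CC$, above distinct places of~$F$, such that $x \in E^\times$ acts on~$\CC^n$ by $(\overline x_j / x_j)_j$. The translate of~$S_0$ by $\overline x / x$ therefore has direction
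\begin{gather*}
  \rho(x) = \big( (x_j / \overline x_j)^2 \big)_j \in \TT
\text{,}\quad\text{where}\quad
  \TT = \{ t \in \CC^n \,:\, |t_1| = \cdots = |t_n| = 1 \}
\text{.}
\end{gather*}
Distances on~$\CC^n$ are measured in the maximum norm.

\begin{lemma}
\label{la:directions}
A nonzero homogeneous polynomial of degree~$\mu$ that vanishes to order at least~$\nu$ on an $\eta$-dense subset of~$\TT$ satisfies $\nu \le e \eta \mu$.
\end{lemma}
\begin{proof}
Scale the polynomial~$f$ so that its maximal modulus on the unit polydisc is~$1$. The maximum is attained at some $a \in \TT$. Let $b \in \TT$ be a zero of order at least~$\nu$ within distance~$\eta$ of~$a$. On $|t| \le e$, the function $f(b + t(a - b))$ is bounded by $(1 + e \eta)^\mu$. The Schwarz lemma at $t = 1$ gives $1 \le e^{-\nu} (1 + e\eta)^\mu$.
\end{proof}

Choose a positive integer~$f$ that is divisible by~$m$ and satisfies $f \cO_E \subseteq m \frakO$. Consider elements $\pi \in 1 + f \cO_E$ whose absolute norm~$\ell$ is a prime number. The value~$\rho(\pi)$ depends only on the ideal~$(\pi)$, since a root of unity that is congruent to~$1$ modulo~$f$ is trivial. By weak approximation, $\rho$ maps the principal ray modulo~$f$ onto a dense subgroup of~$\TT$. Hecke's equidistribution theorem~\cite[Chapter~XV, \S 5]{La94} hence shows that, for every nonempty open $U \subseteq \TT$,
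\begin{gather}
\label{eq:hecke}
  \sum_{(\pi) \,:\, \rho(\pi) \in U} \frac{1}{\ell} = \infty
\text{.}
\end{gather}
We discard finitely many~$\ell$, among them those that divide~$f$ or ramify in $E$ or~$B$. Then $\frakl = \pi \overline\pi\, \cO_F$ is a prime of norm~$\ell$, and $\frakO / \frakl \frakO$ is the matrix algebra over~$\mathbb{F}_\ell$. By strong approximation~\cite{PR94}, we can also assume that $\Gamma_Y$ maps onto $\prod_i \mathrm{SL}_2(\mathbb{F}_{\ell_i})$ for every finite set of such~$\pi_i$ with distinct~$\ell_i$.

The self-intersections in the next proof arise from the two horizontal isogenies at a split prime, familiar from~\cite{Ko96}.

\begin{proposition}
\label{prop:one-curve}
There is $g \in E^\times$ such that the image~$Z$ of~$Y_g$ is tight.
\end{proposition}
\begin{proof}
Choose a line bundle~$A$ on~$Y$, of degree $a > 0$, such that $\omega$ embeds into~$A$ and $N^\vee$ embeds into a sum of copies of~$A$. On a connected \'etale cover of degree~$d$, a nonzero section of $\omega^k \otimes \Sym^\nu N^\vee$ with $\nu \ge k \ge 1$ then has at most $2 a \nu d$ zeros, counted with multiplicity. Fix $\eta > 0$ with $(e \eta)^{-1} > 4a + 1$, and cover~$\TT$ by nonempty open sets $U_1, \ldots, U_r$ of diameter less than~$\eta$. By~\eqref{eq:hecke}, there are finitely many~$\pi_i$, with distinct~$\ell_i$, such that
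\begin{gather}
\label{eq:many-primes}
  \prod_{i \,:\, \rho(\pi_i) \in U_t} \Big( 1 - \frac{1}{\ell_i + 1} \Big) < \frac{1}{2r}
\quad\text{for all $1 \le t \le r$.}
\end{gather}
Set $g = \prod_i \pi_i$.

Let $\Omega \cong \prod_i \PP^1(\mathbb{F}_{\ell_i})$ be the set of left ideals of~$\frakO$ of reduced norm $\prod_i \frakl_i$. The group~$\Gamma_Y$ acts on it transitively from the right. Since $g \equiv 1$ modulo~$m \frakO$, the stabilizer of~$\frakO g$ is $\Gamma_Y \cap g^{-1} \Gamma g$. Hence $Y_g \rightarrow Y$ has degree $d = \# \Omega$. Its fiber above~$z$ is identified with~$\Omega$, the point~$\gamma z$ corresponding to~$\frakO g \gamma$. Call $I \in \Omega$ \emph{aligned} at~$i$ if its localization at~$\frakl_i$ is generated by~$\pi_i$. These conditions are independent, and the $i$th one holds for a proportion $1 / (\ell_i + 1)$ of all ideals. By~\eqref{eq:many-primes}, there are at least $d / 2$ ideals~$I$ for which
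\begin{gather}
\label{eq:dense-directions}
  \{ \rho(\pi_i) \,:\, \text{$I$ is aligned at $i$} \}
\quad\text{is $\eta$-dense in $\TT$.}
\end{gather}

Fix one of them, and write $I = \frakO \beta$ with $\beta = g \gamma$ and $\gamma \in \Gamma_Y$. Suppose that $I$ is aligned at~$i$, and set $u = \overline\pi_i / \pi_i$. Then $u$ is a unit at all primes other than~$\frakl_i$, and $I u$ is generated at~$\frakl_i$ by~$\overline\pi_i$. Therefore $I u \in \Omega$, that is,
\begin{gather*}
  \beta u = \epsilon g \gamma'
\quad\text{with $\epsilon \in \frakO^\times$ and $\gamma' \in \Gamma_Y$.}
\end{gather*}
The reduced norm of~$\epsilon$ is~$1$. It is congruent to~$1$ modulo~$m$, as all other factors are. Thus $\epsilon \in \Gamma$, and $\beta u S_0$ is a branch of the preimage of~$Z$ through~$\beta z$.

Now apply Lemma~\ref{la:leading-terms} with $Z_1 = W_1 = Y_g$. Let $\nu \ge k \ge 1$, and suppose that $s \in \FM_k(Z)[\nu]$ has leading term $\sigma \ne 0$. Pull back its Taylor expansion at~$\beta z$ by~$\beta$. The resulting series at~$z$ vanishes to order at least~$\nu$ along~$u S_0$ for each~$u$ as above. Its homogeneous part of lowest degree, say~$\mu$, hence vanishes to order at least~$\nu$ on the set~\eqref{eq:dense-directions}. Lemma~\ref{la:directions} yields $\mu - \nu > 4 a \nu$, so that $\sigma$ vanishes to order greater than $4 a \nu$ at~$\gamma z$. As there are at least $d / 2$ such points, $\sigma$ has more than $2 a \nu d$ zeros. This contradiction shows that $Z$ is tight.
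\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quaternionic}]
By Proposition~\ref{prop:one-curve} and Lemma~\ref{la:algebraic}, the Taylor expansions of elements of~$\FM_k(Z)$ are algebraic over the local rings of~$X$. Algebraic power series converge. The case of an arbitrary vector bundle follows by embedding it into a sum of powers of~$\omega$.

For the second assertion, let $\cS$ be the component of~$S_0$ in the set of its $\cG$-translates. Its stabilizer~$\Delta$ contains the norm one group of~$B_0$, which preserves~$S_0$, and the group~$E^\times$, which fixes~$z$. In particular, $g S_0 \in \cS$. The closure of~$\Delta$ contains the diagonal $\mathrm{PSL}_2(\RR)$ and the rotations about~$z$ in each factor. These generate~$\GG$, and Theorem~\ref{thm:regularity} applies.
\end{proof}

\section{Cohomology of the complement}
\label{sec:complement}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
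Set $U = X \setminus Z$. By formal duality~\cite[Theorem~III.3.3]{Ha70}, the Lefschetz property says that $\rmH^n_Z(X, \cE) \rightarrow \rmH^n(X, \cE)$ is bijective for every vector bundle~$\cE$. Hence $\rmH^n(U, \cE) = 0$, and $\rmH^{n-1}(U, \cE)$ is a quotient of $\rmH^{n-1}(X, \cE)$. For $\cE = \omega^{-k}$ with $k \ge 1$, the latter is zero by Kodaira vanishing. Every coherent sheaf on~$U$ is a quotient of a sum of such bundles. This gives the vanishing, first for $i = n$ and then for $i = n - 1$.

By Speiser's theorem~\cite[Corollary~V.2.2]{Ha70}, this vanishing holds if and only if $Z$ is G3 and meets every divisor. By~\cite[Theorem~2.7]{HM68}, the preimage of~$Z$ under a proper surjective morphism from an irreducible variety is then G3 as well. Its ring of formal rational functions is a field, and so it is connected.
\end{proof}

\end{document}
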